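\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Ap}{\mathbb{A}_f^p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\CE}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Gder}{G^{\mathrm{der}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
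\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Rigidity at the boundary]{Rigidity of well-positioned subschemes and covers of Hodge-type Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a well-positioned closed subscheme of an integral model of a simple Hodge-type Shimura variety with quasi-parahoric level is Hecke stable, apart from its proper components. At odd hyperspecial primes this classifies the well-positioned subsets: up to complete subvarieties, they are the unions of components of central leaves. For covers the answer is the opposite. Except on modular curves, every finite \'etale cover of a smooth well-positioned subscheme is tame along the boundary, and becomes well-positioned at a deeper prime-to-$p$ level.
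\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subvariety of a non-compact Shimura variety usually meets the toroidal boundary in an uncontrolled way. Lan and Stroh \cite{LS} call a subscheme \emph{well-positioned} if, in each formal chart at the boundary, it is the full preimage of a subscheme of the smaller Shimura variety under that chart. Such subschemes have toroidal and minimal compactifications of the usual shape.

Examples have been found one family at a time. Boxer \cite{Box} treated Ekedahl--Oort strata. Lan and Stroh treated Newton strata, central leaves and Kottwitz--Rapoport strata in PEL-type cases, and Caraiani and Scholze \cite{CS} described the boundary of Igusa varieties. Mao \cite{Mao} proved these results for Hodge-type Shimura varieties with parahoric level, and defined well-positioned covers in order to include Igusa varieties. Mao and Wu \cite{MW} extended the results on strata to abelian type.

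All these examples come from the $p$-divisible group, which the definitions do not mention. This article determines what else is well-positioned.

\subsection{}

Let $(G,X)$ be a Hodge-type Shimura datum with $\Gad$ $\Q$-simple, and let $\Gsc$ be the simply connected cover of $\Gder$. Let $p$ be any prime, let $K=K_pK^p$ with $K_p$ quasi-parahoric, and let $\Sh_K$ be the integral model of \cite[\S2.1]{Mao}. It is defined over a localization $\OO$ of the ring of integers of the reflex field. We call a subset or subscheme \emph{Hecke stable} if its preimage in the prime-to-$p$ tower is stable under $\Gsc(\Ap)$.

A closed subscheme that is proper over the base misses the boundary, so it is trivially well-positioned. These are the only exceptions to Hecke stability.

\begin{theorem}[Theorem \ref{thm:stable}]\label{intro:stable}
Let $T$ be a noetherian $\OO$-scheme. Every well-positioned closed subscheme of $\Sh_{K,T}$ is the scheme-theoretic union of a Hecke stable closed subscheme and a closed subscheme that is proper over $T$.
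\end{theorem}

The subscheme need not be reduced, and $T$ may have mixed characteristic. In characteristic $0$, it follows that the connected components are the only irreducible closed well-positioned subvarieties that reach the boundary. In characteristic $p$, we combine Theorem \ref{intro:stable} with the Hecke orbit theorem of D'Addezio and van Hoften \cite{DvH}, and find that the known list is complete.

\begin{theorem}[Theorem \ref{thm:leaves}]\label{intro:leaves}
Assume $p>2$ and $K_p$ is hyperspecial. A locally closed subset of $\Sh_{K,\Fb}$ is well-positioned if and only if, outside some complete closed subset, it agrees with a locally closed union of connected components of central leaves.
\end{theorem}

The ``if'' part is due to Mao. At the other quasi-parahoric levels we prove this statement only assuming the Hecke orbit conjecture, see Assumption \ref{ass:HO}. Theorem \ref{intro:stable} is unconditional.

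\subsection{}

Both results come from a transcendence property of the boundary charts. Let $Z$ be the Shimura variety under a chart, let $k$ be an algebraically closed field over $\OO$, and let $z\in Z(k)$. The \emph{formal fiber} over $z$ parametrizes the degenerations whose abelian part is constant and equal to $z$. Let $Y(z)\subset\Sh_{K,k}$ be its Zariski closure.

\begin{theorem}[Theorems \ref{thm:fiber}, \ref{thm:leaves}, Corollary \ref{cor:char0}]\label{intro:fiber}
The irreducible variety $Y(z)$ is Hecke stable. Moreover:
\begin{enumerate}
\item If $k$ has characteristic $0$, then $Y(z)$ is a connected component of $\Sh_{K,k}$.
\item If $k=\Fb$, $p>2$ and $K_p$ is hyperspecial, then $Y(z)$ is the closure of a connected component of a central leaf.
\end{enumerate}
\end{theorem}

For example, a formal fiber along the corank one boundary of $\mathcal A_g$ has dimension $g$. Over an ordinary point, its closure has dimension $g(g+1)/2$. So the Fourier--Jacobi expansion principle holds at a single point of the boundary.

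\begin{corollary}[Corollary \ref{cor:FJ}]
Let $p>2$, and let $f=\sum_M\varphi_M\,q^M$ be the Fourier--Jacobi expansion of a Siegel modular form of genus $g$ over $\Fb$, along a boundary component of genus $h<g$. If all the Jacobi forms $\varphi_M$ vanish on the fiber over one and the same ordinary abelian variety of dimension $h$, then $f=0$.
\end{corollary}

\subsection{}

For covers there is no such rigidity. An open variety in characteristic $p$ usually has many covers that are wildly ramified at infinity. We prove a Koecher principle which rules this out along the toroidal boundary.

\begin{theorem}[Theorem \ref{thm:covers}]\label{intro:covers}
Assume the Shimura variety has dimension at least $2$. Let $Y\subset\Sh_{K,\Fb}$ be a smooth well-positioned subscheme. Then every finite \'etale cover of $Y$ is tamely ramified along the boundary of its partial toroidal compactification $Y^{\tor}_\Sigma$. After pullback to a deeper prime-to-$p$ level, which depends only on $K$ and the degree, the cover extends to a finite \'etale cover of the partial toroidal compactification and is well-positioned.
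\end{theorem}

This applies to smooth central leaves and to Ekedahl--Oort strata. Up to a change of level away from $p$, the boundary structure found for finite level Igusa varieties in \cite{CS} and \cite{Mao} is therefore shared by all finite \'etale covers. Artin--Schreier covers of a modular curve show that the hypothesis on the dimension is needed.

\subsection{}

To prove Theorem \ref{intro:fiber}, we lift the formal fiber to the prime-to-$p$ tower, where it is preserved by the $\Ap$-points of the unipotent radical attached to the cusp. By Deligne's semisimplicity theorem, this forces $Y(z)$ to have full monodromy. The stabilizer of the lift of $Y(z)$ in $\Gsc(\Q_\ell)$ is then open and unbounded, so it is the whole group.

Chai used the Hecke action at a cusp \cite{Ch95} and $\ell$-adic monodromy \cite{Ch05} to study subvarieties already known to be Hecke stable. Our implication goes the other way. The idea of combining large monodromy with invariance under a few Hecke operators goes back to Edixhoven and Yafaev \cite{EY}; see Lam and Shankar \cite{LSh} in characteristic $p$. Part (1) of Theorem \ref{intro:fiber} also follows from the Ax--Lindemann theorem \cite{PT}, so the new content is in positive and mixed characteristic. For related transcendence questions in characteristic $p$, see Voloch \cite{Vo} and Jiang \cite{Ji}.

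To prove Theorem \ref{intro:covers}, we lift the infinitesimal action of the boundary torus to the cover and show that it converges on the open unit polydisc. The relation between tameness and logarithmic differential operators appears in Kindler's work \cite{Kin}. The convexity of radii of convergence is modeled on Kedlaya and Xiao \cite{KX}. We prove the versions we need directly.

\section{Well-positioned subschemes}

We keep the notation of the introduction and fix the Siegel embedding $G\subset\mathrm{GSp}(V)$ of \cite[Assumption 2.2]{Mao}. All levels have the same component $K_p$ at $p$, and $K^p$ is neat and sufficiently small. The group $G(\Ap)$ acts on the right on $\Sh_\infty=\varprojlim_{K^p}\Sh_K$, and $\Sh_\infty\to\Sh_K$ is a pro-\'etale $K^p$-torsor. Throughout, $T$ is a noetherian $\OO$-scheme and $k$ is an algebraically closed field over $\OO$.

\subsection{Toroidal compactifications}

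Let $\Phi=(Q,X^+,g)$ be a cusp label representative with $Q\ne G$. Thus $Q$ is a maximal rational parabolic subgroup and $g\in G(\mathbb A_f)$. Let $W$ be the unipotent radical of $Q$, let $U$ be the center of $W$, and let $\Omega\subset U(\R)$ be the open self-adjoint homogeneous cone of $\Phi$. We suppress Tate twists.

Cone decompositions $\Sigma$ are admissible, smooth, projective and sufficiently fine. We write $\Sigma^+=\Sigma(\Phi)^+$ for the set of cones whose relative interior lies in $\Omega$. After refining $\Sigma$, any finitely many rational polyhedral cones in $\Omega\cup\{0\}$ become unions of cones of $\Sigma$, see \cite[Ch.~II]{AMRT} and \cite[Ch.~9]{Pink}.

We use the following known facts. They are in \cite[\S4.1]{Mad}, building on \cite{Pink}; see also \cite[\S\S2.1, 2.4]{LS} and \cite[Theorem 2.3, Proposition 2.8]{Mao}.

\begin{theorem}\label{thm:boundary}\leavevmode
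\begin{enumerate}
\item Attached to $\Phi$ are integral models of mixed Shimura varieties $\Xi_K\to C_K\to Z_K$. The first map is a torsor under the split torus $\bE_K$ with cocharacter group $U(\Q)\cap gKg^{-1}$. The second is proper and smooth, and its geometric fibers are abelian varieties of dimension $\frac12\dim W/U$. If $\dim U=1$, the characters that are positive on $\Omega$ define line bundles on $C_K$ that are ample on these fibers.

\item For $\sigma\in\Sigma^+$, let $\Xi_K(\sigma)$ be the relative torus embedding and $\Xi_{K,\sigma}$ its closed stratum. Let $\mathfrak X$ be the completion of $\overline\Xi=\bigcup_\sigma\Xi_K(\sigma)$ along $\bigcup_\sigma\Xi_{K,\sigma}$. There is a morphism from $\mathfrak X$ to the proper $\OO$-scheme $\Sh^{\tor}_{K,\Sigma}$. It identifies the completion of $\Xi_K(\sigma)$ along $\Xi_{K,\sigma}$ with the completion of $\Sh^{\tor}_{K,\Sigma}$ along a boundary stratum, and all boundary strata arise in this way.

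For a small affine open $\Spf R\subset\mathfrak X$, the \emph{chart} $\WW=\Spec R$ has flat morphisms to $\Sh^{\tor}_{K,\Sigma}$ and to $\overline\Xi$. The preimages of $\Sh_K$ and $\Xi_K$ are the same open subscheme $\WW^0$.

\item A group $\Lambda$ acts compatibly on $\Xi_K\to C_K\to Z_K$, on $\bE_K$ and on $\Sigma^+$. It acts on $Z_K$ through a finite group, and on $U$ through an arithmetic subgroup of the image of $Q$ in $\mathrm{GL}(U)$. The morphism $\mathfrak X\to\Sh^{\tor}_{K,\Sigma}$ is $\Lambda$-invariant.

\item Let $w\in W(\Ap)$, $h=g^{-1}wg$ and $K'\subset K\cap hKh^{-1}$. There is a finite \'etale Hecke morphism $[w]:\Xi_{K'}\to\Xi_K$. It lies over the natural projection $Z_{K'}\to Z_K$, and is equivariant for the natural isogeny $\bE_{K'}\to\bE_K$. For $\Sigma'$ fine enough, the Hecke morphism $[h]:\Sh_{K'}\to\Sh_K$ extends to $\Sh^{\tor}_{K',\Sigma'}\to\Sh^{\tor}_{K,\Sigma}$. On the formal completions at $\Phi$, this extension is induced by $[w]$.
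\end{enumerate}
\end{theorem}

Our $Z_K$ is the scheme $\mathrm Z^\star(\Phi)$ of \cite{Mao}. The description of $C_K\to Z_K$ passes from one $K^p$ to all smaller ones, because the transition maps are finite \'etale and the fibers in characteristic $0$ are connected. On complex points, (4) just says that the chart $[x,a]\mapsto[x,ag]$ carries right translation by $w$ to right translation by $h$.

\begin{definition}[{\cite[Definition 2.2.1]{LS}}]
A locally closed subset (resp.\ subscheme) $Y\subset\Sh_{K,T}$ is \emph{well-positioned} if for each $\Phi$ there is a locally closed subset (resp.\ subscheme) $Y^\natural\subset Z_{K,T}$, pulled back from the boundary stratum of $\Sh^{\min}_{K,T}$, such that $Y$ and $Y^\natural$ have the same preimage in $\WW^0_T$ for every chart $\WW$.
\end{definition}

This condition does not depend on $\Sigma$, see \cite[Lemma 2.2.2]{LS}.

\subsection{Charts along a ray}\label{sec:ray}

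We work mostly with rays, since a ray survives every refinement of $\Sigma$. Let $\rho\subset\Omega$ be a rational ray, and choose $\Sigma$ containing it. Put $D_K=\Xi_{K,\rho}$. Then $\Xi_K(\rho)$ is a line bundle over $D_K$, and $D_K$ is a torus torsor over $C_K$. So the projection
\[ \pi:D_K\longrightarrow Z_K \]
is smooth, with geometrically irreducible fibers whose dimension is independent of $K$.

Let $\Spec B\subset D_{K,T}$ be a small affine open, and let $t$ be a fiber coordinate of the line bundle over it. Theorem \ref{thm:boundary}(2) gives a flat morphism $\Spec B[[t]]\to\Sh^{\tor}_{K,\Sigma,T}$. Inverting $t$, we get flat morphisms
\[ \Sh_{K,T}\xleftarrow{\ u\ }\Spec B((t))\xrightarrow{\ r\ }Z_{K,T}, \]
where $r$ factors through $\Spec B$. They do not depend on $\Sigma$. If $Y$ is well-positioned, then
\begin{equation}\label{eq:wp}
u^{-1}(Y)=r^{-1}(Y^\natural).
\end{equation}

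\begin{lemma}\label{lem:ray}
Let $y\in\Sh_{K,T}$ be a point whose closure is not proper over $T$. Then $y$ lies in the image of $u$ for some $\Phi$, $\rho$ and $B$.
\end{lemma}

\begin{proof}
The point $y$ specializes to a point of a boundary stratum of $\Sh^{\tor}_{K,\Sigma,T}$, say the one attached to $(\Phi,\sigma)$. Realize this specialization by a complete discrete valuation ring $A$. We obtain $\Spec A\to\Xi_K(\sigma)_T$, with generic point in $\Xi_K$ and closed point in $\Xi_{K,\sigma}$.

The valuations of the characters of $\bE_K$ define a lattice point in the relative interior of $\sigma$. Let $\rho$ be the ray through it. Then $\Spec A$ maps to $\Xi_K(\rho)_T$ with closed point in $D_{K,T}$, so it maps to some $\Spec B[[t]]$. The image of its generic point lies in $\Spec B((t))$ and maps to $y$.
\end{proof}

\section{Monodromy and Hecke stabilizers}

\begin{definition}
A subset (resp.\ subscheme) of $\Sh_{K,T}$ is \emph{Hecke stable} if its preimage in $\Sh_{\infty,T}$ is stable under $\Gsc(\Ap)$. A point $y$ of the scheme $\Sh_{K,T}$ is \emph{Hecke fixed} if some point $\wt y\in\Sh_{\infty,T}$ above it is fixed by $\Gsc(\Ap)$.
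\end{definition}

The image of $\Gsc(\Ap)$ is normal in $G(\Ap)$, and $K^p$ acts transitively on the points above $y$. So all points above a Hecke fixed point are fixed, and the closure of a Hecke fixed point is Hecke stable.

\subsection{Two lemmas on algebraic groups}

Fix $\Phi$ and a prime $\ell\ne p$. Put $W_g=g_\ell^{-1}W_{\Q_\ell}g_\ell$. We also regard this unipotent group as a subgroup of $\Gsc_{\Q_\ell}$. Write $\Gsc=\mathrm{Res}_{F_0/\Q}G_0$ with $G_0$ absolutely almost simple, so that
\[ \Gsc(\Q_\ell)=\prod_{\lambda\mid\ell}G_0(F_{0,\lambda}). \]
The group $Q$ comes from a proper parabolic subgroup of $G_0$. Hence $W_g$ is a product of non-trivial unipotent subgroups, one in each factor.

\begin{lemma}\label{lem:open}
An open subgroup of $\Gsc(\Q_\ell)$ that contains $W_g(\Q_\ell)$ is the whole group.
\end{lemma}

\begin{proof}
It meets each factor $G_0(F_{0,\lambda})$ in an open unbounded subgroup. Each factor is isotropic and simply connected, so it is generated by its unipotent elements \cite[Theorem 7.6]{PR}. By a theorem of Tits \cite{Pra}, every proper open subgroup of such a group is bounded.
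\end{proof}

\begin{lemma}\label{lem:lie}
A reductive subgroup $M\subset G_{\Q_\ell}$ that contains $W_g$ contains $\Gder_{\Q_\ell}$.
\end{lemma}

\begin{proof}
Let $\mathfrak w\subset\mathfrak m\subset\mathfrak g$ be the Lie algebras. The trace form of $V_{\Q_\ell}$ is non-degenerate on the Lie algebra of any reductive subgroup of $\mathrm{GL}(V_{\Q_\ell})$. Therefore $\mathfrak g=\mathfrak m\oplus\mathfrak m^\perp$ as $\mathfrak m$-modules.

The space $\mathfrak w^\perp$ is the parabolic subalgebra with nilradical $\mathfrak w$. It contains $\mathfrak m^\perp$, so
\[ [\mathfrak w,\mathfrak m^\perp]\subset\mathfrak w\cap\mathfrak m^\perp=0. \]
The centralizer of $\mathfrak m^\perp$ in $\mathfrak m$ is an ideal of $\mathfrak m$ that commutes with $\mathfrak m^\perp$. So it is an ideal of $\mathfrak g$. It contains $\mathfrak w$, and hence every simple factor of $\mathfrak g$.
\end{proof}

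\subsection{Points fixed by a unipotent radical}

\begin{proposition}\label{prop:fixed}
If a point $\wt y\in\Sh_{\infty,k}$ is fixed by $g^{-1}W(\Ap)g$, then it is fixed by $\Gsc(\Ap)$.
\end{proposition}

\begin{proof}
Let $y\in\Sh_{K,k}$ be the image of $\wt y$, and let $H\subset G(\Ap)$ be the stabilizer of $\wt y$. Since $\Sh_{\infty,k}\to\Sh_{K,k}$ is a $K^p$-torsor, $H\cap K^p$ is the image of the absolute Galois group of the residue field $\kappa(y)$. In particular $H$ is closed.

Fix $\ell\ne p$, and let $\Delta$ be the projection of $H\cap K^p$ to $G(\Q_\ell)$. The Siegel embedding gives an abelian scheme over the smooth locus of $\overline{\{y\}}$, and $\Delta$ is its $\ell$-adic monodromy group. The monodromy representation of a proper smooth family over a smooth connected variety over an algebraically closed field is semisimple, by \cite[4.2.6]{De71} and \cite[3.4.13]{De80}. So the identity component $M$ of the Zariski closure of $\Delta$ is reductive. The group $\Delta$ contains $W_g(\Q_\ell)\cap K^p$, which is Zariski dense in $W_g$. Lemma \ref{lem:lie} now gives $M\supset\Gder_{\Q_\ell}$.

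The group $H\cap G(\Q_\ell)$ is normalized by $\Delta$, so it contains all $\Delta$-conjugates of $W_g(\Q_\ell)$. Their Lie algebras span an $M$-stable subspace of $\Lie\Gder_{\Q_\ell}$. This subspace is an ideal containing $\Lie W_g$, so it is everything. Choose finitely many conjugates whose Lie algebras already span. The multiplication map from their product to $\Gsc(\Q_\ell)$ is a submersion at the identity.

Hence the preimage of $H$ in $\Gsc(\Q_\ell)$ is open. By Lemma \ref{lem:open} it is the whole group. The groups $\Gsc(\Q_\ell)$ for $\ell\neq p$ generate a dense subgroup of $\Gsc(\Ap)$, and $H$ is closed, so the proposition follows.
\end{proof}

\section{Formal fibers}

Fix $\Phi$ and $\rho$. For a point $x\in\Spec B\subset D_{K,T}$, let $\theta(x)\in\Sh_{K,T}$ be the image of
\[ \Spec\kappa(x)((t))\longrightarrow\Spec B((t))\xrightarrow{\ u\ }\Sh_{K,T}. \]
This does not depend on $B$ or $t$, and it is compatible with base change in $T$. For a point $z\in Z_{K,T}$, put
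\[ \eta(z)=\theta(x_z),\qquad\text{where $x_z$ is the generic point of $\pi^{-1}(z)$.} \]

Suppose $T=\Spec k$ and $z\in Z_K(k)$. The \emph{formal fiber} over $z$ is the completion of the fiber of $\Xi_K(\rho)$ over $z$ along $\pi^{-1}(z)$. Each non-empty scheme $r^{-1}(z)$ is integral, and $u$ maps its generic point to $\eta(z)$. Thus the Zariski closure of the formal fiber in $\Sh_{K,k}$ is
\[ Y(z)=\overline{\{\eta(z)\}}. \]

\begin{lemma}\label{lem:equivariant}
Let $(z_{K'})_{K'\subset K}$ be a compatible system of points of the schemes $Z_{K',T}$. Then the points $\eta(z_{K'})$ define a point $\wt\eta\in\Sh_{\infty,T}$, and $\wt\eta$ is fixed by $g^{-1}W(\Ap)g$.
\end{lemma}

\begin{proof}
Let $w\in W(\Ap)$, $h=g^{-1}wg$ and $K''\subset K'\cap hK'h^{-1}$. By Theorem \ref{thm:boundary}(4), $[w]$ induces a finite morphism $D_{K''}\to D_{K'}$. On the line bundles it is given by $t'\mapsto a\,t''^{\,e}$, where $e\ge1$ and $a$ is a unit on the base. For $x\in D_{K'',T}$ it therefore induces an embedding of fields
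\[ \kappa([w]x)((t'))\longrightarrow\kappa(x)((t'')). \]
This embedding is compatible with $[h]$, so $[h]\theta(x)=\theta([w]x)$.

The morphism $[w]$ lies over the natural projection $Z_{K''}\to Z_{K'}$. It maps $\pi^{-1}(z_{K''})$ finitely to $\pi^{-1}(z_{K'})$. These fibers are irreducible of the same dimension, so the generic point goes to the generic point. Hence
\[ [h]\,\eta(z_{K''})=\eta(z_{K'}). \]
For $w=1$ this says that the points are compatible. For general $w$ it says that $\wt\eta h=\wt\eta$.
\end{proof}

\begin{theorem}\label{thm:fiber}
For every point $z\in Z_{K,T}$, the point $\eta(z)$ is Hecke fixed.
\end{theorem}

\begin{proof}
Choose a geometric point $\bar z:\Spec k\to Z_{K,T}$ above $z$. The projection $\Sh_{\infty,k}\to\Sh_{\infty,T}$ is equivariant, and $\eta(\bar z)$ maps to $\eta(z)$. So we may assume $T=\Spec k$. Lift $z$ to a compatible system, and apply Lemma \ref{lem:equivariant} and Proposition \ref{prop:fixed}.
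\end{proof}

\begin{corollary}\label{cor:char0}
If $k$ has characteristic $0$, every closed Hecke stable subset $Y\subset\Sh_{K,k}$ is a union of connected components. In particular $Y(z)$ is a connected component.
\end{corollary}

\begin{proof}
We may assume $k=\mathbb C$. Let $[x,a]\in Y$, and let $\gamma\in\Gsc(\Q)$ have image in $a_pK_pa_p^{-1}$ at $p$. Then $[\gamma x,a]=[x,a\cdot a^{-1}\gamma^{-1}a]$ lies in $Y$. By weak approximation such $\gamma$ are dense in $\Gsc(\R)$. This group acts transitively on the connected component of $X$ containing $x$.
\end{proof}

\section{Hecke stability}

\begin{lemma}\label{lem:assoc}
Let $Y\subset\Sh_{K,T}$ be a well-positioned closed subscheme (resp.\ subset). Let $y$ be an associated point (resp.\ the generic point of an irreducible component) of $Y$, and suppose that its closure is not proper over $T$. Then $y=\eta(z)$ for some $\Phi$, $\rho$ and $z$. In particular $y$ is Hecke fixed.
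\end{lemma}

\begin{proof}
Choose $\Phi$, $\rho$ and $B$ as in Lemma \ref{lem:ray}. The map $B\to B((t))$ is faithfully flat. By \eqref{eq:wp}, the preimage of $Y^\natural$ in $\Spec B$ is therefore closed. Let $J\subset B$ be an ideal defining it. Then $u^{-1}(Y)$ is defined by $JB((t))$.

For a prime $\mathfrak p\subset B$, the ring $B((t))/\mathfrak pB((t))=(B/\mathfrak p)((t))$ is a domain. We apply the description of associated primes under flat maps \cite[Theorem 23.2]{Mat} three times. For $u$, it shows that some associated point of $u^{-1}(Y)$ lies above $y$. For $B\to B((t))$, it shows that this point is $\mathfrak pB((t))$ with $\mathfrak p$ associated to $B/J$. So $y=\theta(\mathfrak p)$. For $\pi$, whose fibers are integral, it shows that $\mathfrak p$ is the generic point of its fiber. So $y=\eta(\pi(\mathfrak p))$.

For subsets, the same argument applies with minimal primes in place of associated primes. The last assertion is Theorem \ref{thm:fiber}.
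\end{proof}

\begin{theorem}\label{thm:stable}\leavevmode
\begin{enumerate}
\item Let $Y\subset\Sh_{K,T}$ be a well-positioned closed subscheme. Then $Y=Y_{\mathrm{st}}\cup Y_{\mathrm{pr}}$ as closed subschemes, where $Y_{\mathrm{st}}$ is Hecke stable and $Y_{\mathrm{pr}}$ is proper over $T$.
\item Let $Y\subset\Sh_{K,T}$ be a well-positioned locally closed subset. Then $Y$ agrees with a Hecke stable locally closed subset outside a closed subset that is proper over $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathcal I$ be the ideal of $Y$. Let $P$ be the set of associated points of $Y$ whose closure is not proper over $T$. Take a minimal primary decomposition of $\mathcal I$. Let $\mathcal I_{\mathrm{st}}$ be the intersection of the components belonging to $P$, and let $\mathcal I_{\mathrm{pr}}$ be the intersection of the others. The subscheme defined by $\mathcal I_{\mathrm{pr}}$ is proper over $T$.

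An associated point that specializes to a point of $P$ is itself in $P$. So a local section lies in $\mathcal I_{\mathrm{st}}$ if and only if its germs at the points of $P$ lie in $\mathcal I$. This description persists under \'etale pullback, and hence on $\Sh_{\infty,T}$.

Let $\wt{\mathcal I}$ be the pullback of $\mathcal I$ to $\Sh_{\infty,T}$. By Lemma \ref{lem:assoc}, $\Gsc(\Ap)$ fixes every point $\wt y$ above a point $y\in P$, so it acts on the local ring at $\wt y$. It remains to show that it preserves the stalk $\wt{\mathcal I}_{\wt y}$. The group $K^p$ preserves $\wt{\mathcal I}$ and normalizes the image of $\Gsc(\Ap)$, so one $\wt y$ above each $y$ suffices. Write $y=\eta(z)$, and take $\wt y=(\eta(z_{K'}))_{K'}$ as in Lemma \ref{lem:equivariant}.

Let $H\subset\Gsc(\Ap)$ be the stabilizer of $\wt{\mathcal I}_{\wt y}$. It contains the preimage of $K^p$, so it is open. Let $w\in W(\Ap)$, $h=g^{-1}wg$ and $K'=K\cap hKh^{-1}$. Let $u'$ and $r'$ be the maps of \S\ref{sec:ray} at level $K'$. The morphisms $[1]$ and $[w]$ lie over the same projection $\mathrm{pr}:Z_{K'}\to Z_K$. So \eqref{eq:wp} gives equalities of subschemes
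\[ u'^{-1}\bigl([1]^{-1}Y\bigr)=r'^{-1}\bigl(\mathrm{pr}^{-1}Y^\natural\bigr)=u'^{-1}\bigl([h]^{-1}Y\bigr). \]
Since $u'$ is flat, the ideals of $[1]^{-1}Y$ and $[h]^{-1}Y$ have the same stalk at every point in the image of $u'$. This includes $\eta(z_{K'})$, so $h\in H$. By Lemma \ref{lem:open}, $H$ contains every $\Gsc(\Q_\ell)$ with $\ell\neq p$. Being open, it is the whole group.

(2) The closed subsets $\overline Y$ and $\overline Y\setminus Y$ are well-positioned, see \cite[Lemma 2.16]{Mao}. By Lemma \ref{lem:assoc}, each of their irreducible components is Hecke stable or proper over $T$. Discard the proper components from both, and take the difference of what remains.
\end{proof}

\section{Central leaves}

In this section $k=\Fb$. As in \cite[\S3.2]{Mao}, we identify a locally closed subset of $\Sh_{K,k}$ with its set of closed points. Central leaves are stable under $G(\Ap)$.

\subsection{Hecke orbits}

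\begin{assumption}\label{ass:HO}
Central leaves are smooth and equidimensional. Every closed $G(\Ap)$-stable subset of a central leaf is a union of connected components of that leaf.
\end{assumption}

This holds when $p>2$ and $K_p$ is hyperspecial. For the first sentence see \cite{Kim}. For the second, \cite[Theorem I]{DvH} states that a non-empty closed subvariety of a central leaf that is stable under the prime-to-$p$ Hecke operators is the whole leaf. We need the version for $\Gsc(\Ap)$.

\begin{lemma}\label{lem:HO}
Under Assumption \ref{ass:HO}, a closed Hecke stable subset $Y\subset\Sh_{K,k}$ meets each central leaf $\CE$ in a union of connected components of $\CE$.
\end{lemma}

\begin{proof}
Suppose $Y\cap\CE$ has irreducible components of dimension $d$, and let $Y_1$ be the closure of their union. We must show that $d=\dim\CE$. Hecke correspondences are finite \'etale, so $Y_1$ is Hecke stable. Let $\wt Y_1$ be its preimage in $\Sh_{\infty,k}$.

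Let $N$ be the group generated by $K^p$ and the image of $\Gsc(\Ap)$. It contains all commutators, so it is normal in $G(\Ap)$. For $a\in G(\Ap)$, the translate $\wt Y_1a$ is therefore $N$-stable. It is the preimage of a closed subset $Y_a\subset\Sh_{K,k}$ of pure dimension $d$. At level $K'=K\cap aKa^{-1}$ we have
\[ [1]^{-1}Y_1=[a]^{-1}Y_a. \]

The finite \'etale maps $[1]$ and $[a]$ have the same degree, because $G(\Ap)$ is unimodular. They extend to finite maps of minimal compactifications \cite[\S5.2]{Mad}. The two pullbacks of the ample Hodge bundle are isomorphic, since the two abelian schemes differ by a prime-to-$p$ quasi-isogeny. Hence the closures of all the $Y_a$ have the same degree in a fixed projective embedding of $\Sh^{\min}_{K,k}$ by a power of the Hodge bundle.

The Hecke maps are defined over the residue field of $\OO$. So all the $Y_a$ are defined over one finite field. Over a finite field, projective space has only finitely many equidimensional subvarieties of given dimension and degree. Thus $\bigcup_aY_a$ is a finite union. It is closed, $G(\Ap)$-stable, of dimension $d$, and it meets $\CE$. Assumption \ref{ass:HO} gives $d=\dim\CE$.
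\end{proof}

\subsection{The classification}

We use the following results of Mao \cite[Propositions 5.2, 5.14, Lemma 2.20]{Mao}. Locally closed unions of connected components of central leaves are well-positioned. Every $z\in Z_K(k)$ lies in $\CE^\natural$ for a unique central leaf $\CE$.

\begin{theorem}\label{thm:leaves}
Suppose Assumption \ref{ass:HO} holds.
\begin{enumerate}
\item Let $z\in Z_K(k)$ lie in $\CE^\natural$. Then $\eta(z)$ is the generic point of a connected component of $\CE$.
\item A locally closed subset of $\Sh_{K,k}$ is well-positioned if and only if, outside some complete closed subset, it agrees with a locally closed union of connected components of central leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:wp} we have $\eta(z)\in\CE$. So $Y(z)\cap\CE$ is irreducible with generic point $\eta(z)$. By Theorem \ref{thm:fiber} and Lemma \ref{lem:HO}, it is a connected component of $\CE$.

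(2) The proof of Theorem \ref{thm:stable}(2) shows that, outside a complete closed subset, a well-positioned subset is a difference of two closed Hecke stable subsets. Lemma \ref{lem:HO} gives the ``only if'' part.

Conversely, all closed points of a chart $\WW_k$ lie over the boundary. A complete closed subset of $\Sh_{K,k}$ is closed in $\Sh^{\tor}_{K,\Sigma,k}$, so its preimage in $\WW_k$ is empty. Modifications inside it therefore do not affect well-position, and Mao's result applies.
\end{proof}

\subsection{Fourier--Jacobi expansions}

\begin{corollary}\label{cor:FJ}
Suppose Assumption \ref{ass:HO} holds, and let $z\in\CE^\natural(k)$. Let $f$ be a section of a vector bundle on $\Sh_{K,k}$ whose pullback to the schemes $r^{-1}(z)$ vanishes. Then $f$ vanishes on the connected component of $\CE$ containing $\eta(z)$.

In particular, let $p>2$ and let $f$ be a Siegel modular form on a connected component of $\mathcal A_{g,n,k}$, with $n\geq3$ prime to $p$. If all Fourier--Jacobi coefficients of $f$ along a boundary component vanish on the fiber over one ordinary point $z$, then $f=0$.
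\end{corollary}

\begin{proof}
The section vanishes at $\eta(z)$, so Theorem \ref{thm:leaves}(1) applies. In the Siegel case, $u^*f$ is the Fourier--Jacobi expansion. A degenerating abelian variety with ordinary abelian part is ordinary. So $\CE$ is the ordinary locus, which is open and dense.
\end{proof}

\section{Finite \'etale covers}

In this section $k$ is any algebraically closed field of characteristic $p$ over $\OO$, and the Shimura variety has dimension at least $2$. Let $Y\subset\Sh_{K,k}$ be a smooth well-positioned subscheme, and let $Y'\to Y$ be a finite \'etale cover of degree $d$.

Let $Y^\natural_C$ be the preimage of $Y^\natural$ in $C_{K,k}$. By \cite[Theorem 2.3.2, Proposition 2.3.13]{LS}, the partial toroidal compactification $Y^{\tor}_\Sigma$ is smooth. Its boundary strata and formal charts are the base changes along $Y^\natural_C\to C_K$ of those in Theorem \ref{thm:boundary}(2). Following \cite[Definition 2.34]{Mao}, an extension of $Y'$ to $Y^{\tor}_\Sigma$ is \emph{well-positioned} if, for each $\Phi$, its pullbacks to the charts come from one cover of $Y^\natural_C$.

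\subsection{A criterion for tameness}

Let $\kappa$ be a field of characteristic $p$, possibly imperfect. Let $L$ be a finite separable extension of $\kappa((t))$, with normalized valuation $v$. The substitution $t\mapsto t(1+s)$ is an action of $\widehat{\mathbb G}_m$ on $\kappa((t))$. By \'etaleness it lifts uniquely to an action
\[ \alpha:L\longrightarrow L[[s]],\qquad\alpha(f)=\sum_{n\ge0}\partial_n(f)s^n,\qquad\partial_0=\mathrm{id}. \]

\begin{lemma}\label{lem:tame}
If $v(\partial_nf)\ge v(f)$ for all $f\in L$ and all $n$, then $L/\kappa((t))$ is tamely ramified.
\end{lemma}

\begin{proof}
Let $\kappa'$ be the residue field of $L$, let $\varpi$ be a uniformizer, and let $e$ be the ramification index. The map $\alpha$ induces a $\kappa$-algebra map $\kappa'\to\kappa'[[s]]$. Its image is algebraic over $\kappa$, so it consists of constants. Thus the action on $\kappa'$ is trivial.

Let $\chi\in\kappa'[[s]]$ be the reduction of $\alpha(\varpi)/\varpi$. For $f\in L^\times$, the reduction of $\alpha(f)/f$ is $\chi^{v(f)}$. Taking $f=t$ gives $\chi^e=1+s$. Hence $p\nmid e$.

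It remains to show that $\kappa'/\kappa$ is separable. Consider the closed subfields
\[ L_N=\{f\in L:\alpha(f)\equiv f\bmod s^{p^N}\}. \]
If $f\in L_N^\times$, then $(1+s)^{v(f)}\equiv1\bmod s^{p^N}$, so $p^N\mid v(f)$.

Modulo $s^{p^N}$, the map $\alpha$ is an action of $\mu_{p^N}$. This is a $\mathbb Z/p^N$-grading of $L$ with degree zero part $L_N$. The projection to $L_N$ is an $\F_p$-linear combination of the $\partial_n$. So it preserves the valuation ring, and it induces the identity on $\kappa'$.

Every $a\in\kappa'$ therefore has a lift $f_N\in L_N$. The element $f_{N+1}-f_N$ of $L_N$ has positive valuation, and hence valuation at least $p^N$. So the $f_N$ converge to a lift of $a$ in $L_\infty=\bigcap_NL_N$. The valuation is trivial on the field $L_\infty$, so $L_\infty\cong\kappa'$ over $\kappa$. Since $L$ is separable over $\kappa$, so is $\kappa'$.
\end{proof}

\subsection{Radii of convergence}\label{sec:radius}

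Fix $\Phi$ and $z\in Y^\natural(k)$. Let $C_z$ and $\Xi_z$ be the fibers over $z$, and let $\kappa$ be the function field of $C_z$. Let $\bS\cong\mathbb Z^n$ be the character group of $\bE_K$. Trivialize the torsor $\Xi_z$ over $\kappa$, with coordinates $q^m$ for $m\in\bS$.

For $v\in\Omega_\Q=\Omega\cap U(\Q)$, define a valuation on the function field of $\Xi_z$ by
\[ v\Bigl(\sum_ma_mq^m\Bigr)=\min_{a_m\ne0}\langle m,v\rangle\qquad(a_m\in\kappa). \]
Its completion $F_v$ is the field $\kappa(x_z)((t))$ attached to the ray through $v$. By \eqref{eq:wp}, $u$ gives a morphism $\Spec F_v\to Y$. Let $\Spec L_v$ be the pullback of $Y'$. For $f\in L_v$, let $v(f)$ be the minimum of its valuations in the factors of $L_v$. If $x^d+a_1x^{d-1}+\dots+a_d$ is the characteristic polynomial of $f$, then
\begin{equation}\label{eq:newton}
v(f)=\min_j v(a_j)/j.
\end{equation}

The formal completion of $\bE_K$ acts on $F_v$ by $q^m\mapsto q^m\prod_j(1+s_j)^{m_j}$. This action lifts uniquely to $L_v$. We write it as $\alpha(f)=\sum_i\partial_i(f)s^i$, with $i\in\mathbb N^n$. On $F_v$ we have $v(\partial_if)\ge v(f)$. Put
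\[ \delta(v)=\inf\bigl\{c>0:\ v(\partial_if)+c|i|\to\infty\text{ as }|i|\to\infty,\text{ for all }f\in L_v\bigr\}. \]

Since $\alpha$ is a ring homomorphism, it is enough to test this condition on generators of the $F_v$-algebra $L_v$. The implicit function theorem, applied to their separable minimal polynomials, shows that $\delta(v)$ is finite. Clearly $\delta(av)=a\delta(v)$ for $a\in\Q_{>0}$.

Let $\Gamma\subset\Lambda$ be the finite index subgroup acting trivially on $Z_K$. By Theorem \ref{thm:boundary}(3), an element $\gamma\in\Gamma$ gives an isometry between $L_v$ and $L_{\gamma v}$. It respects $\alpha$ up to an automorphism of $\F_p[[s_1,\dots,s_n]]$, which does not affect the condition above. So $\delta$ is $\Gamma$-invariant.

To compare different valuations, we need the cover over a larger base. We define a scheme $X^0$ in two cases.

\begin{enumerate}
\item[(a)] Suppose $\dim U=1$. Then $C_z$ has positive dimension, since otherwise $\dim W=1$ and $\Gad=\mathrm{PGL}_2$. Let $\Psi$ be the ample line bundle on $C_z$ attached to the positive generator of $\bS$. The ring $R=\prod_{m\ge0}H^0(C_z,\Psi^m)$ is a complete normal local ring of dimension at least $2$. Let $X^0$ be its punctured spectrum.

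\item[(b)] Suppose $\dim U\ge2$. Let $\tau\subset\Omega\cup\{0\}$ be a rational polyhedral cone of full dimension. Put $R=\kappa[[\tau^\vee\cap\bS]]$, $A_\tau=R[q^m:m\in\bS]$ and $X^0=\Spec A_\tau$.
\end{enumerate}

\begin{lemma}\label{lem:algebraize}
There is a morphism $X^0\to Y$ through which the maps $\Spec F_v\to Y$ factor. This holds for all $v$ in case (a), and for all $v$ in the interior of $\tau$ in case (b).
\end{lemma}

\begin{proof}
In case (a), the line bundle $\Xi_z(\rho)$ is proper over the affine cone of $(C_z,\Psi)$. In case (b), refine $\Sigma$ so that $\tau$ is a union of cones. They define a proper toric modification of $\Spec\kappa[\tau^\vee\cap\bS]$. In both cases, base change to $\Spec R$ gives a proper $R$-scheme $X^1$ with a map to $\overline\Xi_k$, in which the preimage of $\Xi_K$ is $X^0$.

The completion of $X^1$ along its closed fiber maps to $\mathfrak X_k$, and hence to $\Sh^{\tor}_{K,\Sigma,k}$. By \cite[5.4.1]{EGA}, this formal morphism comes from a unique morphism $X^1\to\Sh^{\tor}_{K,\Sigma,k}$.

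The spectra of the completed local rings of $X^1$ at its closed points cover $X^1$, and each of them maps through a chart. Since $X^1$ lies over $z\in Y^\natural$ and $Y$ is well-positioned, the reduced scheme $X^0$ maps into $Y$. By uniqueness, this map does not change when $\Sigma$ is refined. We may therefore assume that the ray through a given $v$ belongs to $\Sigma$, and then the factorization holds by construction.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose $\dim U\ge2$. A function $\delta:\Omega_\Q\to\R_{\ge0}$ that is homogeneous, subadditive and $\Gamma$-invariant is zero.
\end{lemma}

\begin{proof}
The function is convex and locally bounded, so it extends to a continuous convex function on $\Omega$. Suppose $\delta(v)>0$. Choose a linear form $\lambda$ with $\lambda\le\delta$ on $\Omega$ and $\lambda(v)=\delta(v)$. Then $\lambda(\gamma v)\le\delta(v)$ for all $\gamma\in\Gamma$. We show that this is impossible.

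The real points of the image of $Q$ in $\mathrm{GL}(U)$ have the same identity component as $\Aut(\Omega)$, see \cite[Ch.~III, \S4]{AMRT}. Since $Q$ is maximal, the group of rational characters of this image has rank one. By the theorem of Borel and Harish-Chandra, $\Gamma$ therefore acts through a lattice in the group $\Aut(\Omega)^1$ of automorphisms of determinant $\pm1$.

Give $U(\R)$ the structure of a Euclidean Jordan algebra with unit $v$ and cone $\Omega$, see \cite[Ch.~II]{AMRT}. Its rank is at least $2$, because $\dim U\geq2$. The unit is a sum of primitive idempotents, so one of them, say $e$, satisfies $\lambda(e)>0$. The quadratic representation of $v+e$ is an automorphism of $\Omega$. It acts by $4$ on $\R e$, and by $2$ and $1$ on the other Peirce spaces of $e$.

Rescale it to get $a\in\Aut(\Omega)^1$. Then $a$ has a simple dominant eigenvalue $\mu>1$. The operators $\mu^{-j}a^j$ converge to a projection onto $\R e$ that sends $v$ to $e$. So for a small neighborhood $O$ of the identity in $\Aut(\Omega)^1$ and all large $j$, we have
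\[ \lambda(bv)\ge\tfrac12\mu^j\lambda(e)\qquad\text{for all }b\in Oa^jO. \]
By Poincar\'e recurrence on $\Aut(\Omega)^1/\Gamma$, the set $Oa^jO$ meets the image of $\Gamma$ for infinitely many $j$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:bounded}
We have $v(\partial_if)\ge v(f)$ for all $v\in\Omega_\Q$, $f\in L_v$ and $i\in\mathbb N^n$.
\end{proposition}

\begin{proof}
We first show that $\delta=0$. Let $A'$ be the ring of functions on $X^0\times_YY'$. The formal torus acts on $X^0$, and the action lifts to this \'etale cover. So the $\partial_i$ preserve $A'$. For $v$ as in Lemma \ref{lem:algebraize}, the ring $A'$ generates $L_v$ over $F_v$, because $X^0$ is quasi-affine.

In case (a), we have $H^0(X^0,\OO_{X^0})=R$, since $R$ is normal of dimension at least $2$. So the characteristic polynomials of elements of $A'$ have coefficients in $R$. By \eqref{eq:newton}, $v(\partial_if)\ge0$ for all $f\in A'$ and all $i$. Thus $\delta=0$.

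In case (b), let $v_1,v_2\in\Omega_\Q$, and choose $\tau$ containing both in its interior. Elements of $A'$ have characteristic polynomials over $A_\tau$. By \eqref{eq:newton}, the valuation of an element of $A'$ is an infimum of linear functions of $v$. Hence
\[ (v_1+v_2)(\partial_if)\ge v_1(\partial_if)+v_2(\partial_if)\qquad(f\in A'). \]
It follows that $\delta(v_1+v_2)\le\delta(v_1)+\delta(v_2)$. Lemma \ref{lem:cone} gives $\delta=0$.

Now let $c>0$, and let $f$ lie in a field factor of $L_v$. Let $a_j$ be the coefficients of its minimal polynomial, so that $v(a_j)\ge j\,v(f)$. Consider the Gauss valuation
\[ v_c\Bigl(\sum_ib_is^i\Bigr)=\min_i\bigl(v(b_i)+c|i|\bigr). \]
It is defined on $\alpha(f)$, because $\delta(v)=0$. The series $\alpha(f)$ is a root of the monic polynomial with coefficients $\alpha(a_j)$, and $v_c(\alpha(a_j))\ge j\,v(f)$. Hence $v_c(\alpha(f))\ge v(f)$. Letting $c$ tend to $0$ proves the proposition.
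\end{proof}

\subsection{Well-position}

\begin{theorem}\label{thm:covers}\leavevmode
\begin{enumerate}
\item The cover $Y'\to Y$ is tamely ramified along the boundary of $Y^{\tor}_\Sigma$, for every $\Sigma$.
\item There is a level $K'\subset K$ with $K'_p=K_p$, depending only on $K$ and $d$, with the following property. Let $Y_{K'}$ be the preimage of $Y$ in $\Sh_{K',k}$. Then the pullback of $Y'$ to $Y_{K'}$ extends to a finite \'etale cover of $Y^{\tor}_{K',\Sigma'}$, and this extension is well-positioned.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $x$ be a generic point of the boundary of $Y^{\tor}_\Sigma$. It lies in $D_{K,k}$ for some $\Phi$ and $\rho$, and it is the generic point of a fiber $\pi^{-1}(z)$ with $z\in Y^\natural$. The completed local ring of $Y^{\tor}_\Sigma$ at $x$ is $\kappa(x)[[t]]$.

Apply \S\ref{sec:radius} over an algebraic closure of $\kappa(z)$, with $v$ the primitive generator of $\rho$. The field $\kappa(x)((t))$ embeds isometrically in $F_v$, and the cocharacter $v$ acts on it by $t\mapsto t(1+s)$. The operators $\partial_n$ of this one-parameter action are $\F_p$-linear combinations of the $\partial_i$. By Proposition \ref{prop:bounded}, the extensions of $\kappa(x)((t))$ defined by $Y'$ satisfy the hypothesis of Lemma \ref{lem:tame}. So they are tame.

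(2) Let $N$ be the prime-to-$p$ part of $d!$. By (1), the ramification indices along all rational rays divide $N$. There are finitely many cusp labels at level $K$. So we can choose $K'$ normal in $K$ such that, for every $\Phi$, the cocharacter group of $\bE_{K'}$ lies in $N$ times that of $\bE_K$.

Along every ray, $t$ then pulls back to a unit times $t'^e$ with $N\mid e$. By Abhyankar's lemma, the pullback of $Y'$ is unramified at the generic points of the boundary of $Y^{\tor}_{K',\Sigma'}$. This scheme is smooth, so the cover extends to a finite \'etale cover by purity \cite[X, 3.1]{SGA}.

It remains to prove well-position. We work at level $K'$ and fix $\Phi$. For $\sigma\in\Sigma'^+$, let $B_\sigma$ be the closure of the $\sigma$-stratum in $\overline\Xi\times_CY^\natural_C$. It is a locally trivial bundle over $Y^\natural_C$ whose fiber is a smooth projective toric variety. Such a variety is simply connected. So pullback is an equivalence from finite \'etale covers of $Y^\natural_C$ to those of $B_\sigma$, see \cite[X, 1.4 and XI, 1.2]{SGA}.

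Our cover thus gives a cover of $Y^\natural_C$ for each $\sigma$, together with transitive isomorphisms for the face relations in $\Sigma'^+$. The open stars of the cones in $\Sigma'^+$ cover $\Omega$. They are contractible, and a non-empty intersection of two of them is again an open star. So the nerve of the poset $\Sigma'^+$ is homotopy equivalent to $\Omega$, which is contractible. All these covers are therefore identified with a single cover $Y'^{\natural}_C$ of $Y^\natural_C$.

The isomorphisms over the closed subsets $B_\sigma$ agree on their intersections. So they glue to an isomorphism between our cover and the pullback of $Y'^\natural_C$ over $\bigcup_\sigma B_\sigma$. Finally, each chart is the spectrum of a ring that is complete along this union. The isomorphism therefore lifts uniquely to every chart.
\end{proof}

\end{document}
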